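# Treating Disturbance as Noise with Many Side Receivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sender communicates over a Gaussian channel while disturbing $K$ side receivers that have messages of their own to decode. This is the one-to-many interference channel. Gaussian codes with interference treated as noise were known to achieve its sum capacity when the contraction coefficients $\rho_j$ of the side links satisfy $\sum_j\rho_j\le 1$. We establish a larger regime. Its boundary is exact in the limits of low and high side-user power and within a factor of two in between. At low power the threshold is $\sum_j\rho_j^2=1$, so the admissible number of identical side users is squared. The sharp thresholds extend to arbitrary numbers of antennas. The converse rests on an extremal inequality for subgaussian vectors, which also doubles the constant in the Gaussian logarithmic Sobolev inequality for strictly subgaussian laws.

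## I. Introduction

Alice is talking to Bob in a room where several other pairs are holding quiet conversations. She could help them by speaking softly, by taking turns, or by giving her speech a structure that they can partly subtract. How many such pairs can the room hold before any of these measures becomes worthwhile?

Bandemer and El Gamal [1] isolated this broadcast side of the interference channel. They measured the disturbance at a side receiver by the information rate that reaches it, and they solved the Gaussian vector problem for one side receiver. Their measure stands in for the rate that a side user actually loses. Here we study that loss directly, for any number of side users. The difficulty is that the side users choose codebooks too, and these could be fitted to a non-Gaussian codebook of the disturbing sender.

The capacity region of the resulting scalar channel is known to within a constant gap [2]. Annapureddy and Veeravalli [3] found its sum capacity in a noisy-interference regime, which is the result we improve. For $K=1$ the channel is the Z-interference channel. Its sum capacity is classical [4], [5], but the slope of the region at the sum-capacity corner is open. The slope of the Gaussian Han–Kobayashi region there is studied in [6], [7]. Gaussian optimality cannot be presumed, since it fails for a closely related functional [8] and for the two-sided channel [9].

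Our converse describes Bob's observation by a nested sequence of rate–distortion test channels. It compares, step by step, the information that each description carries about Bob's output and about the side outputs. The construction is in the spirit of successive refinement [10] and stochastic localization [11]. A recent preprint [12] treats the noisy-interference region of the two-user two-sided channel, also by telescoping entropy increments. The arguments have not been compared in detail, and no priority is claimed for the telescoping device.

This paper does not determine the whole capacity region, which remains open even for $K=1$. It gives exact weighted sum capacities in a new regime and locates the end of that regime. Section II states the results. Sections III and IV contain the proofs, with one lemma deferred to the Appendix.

## II. Definitions and main results

Logarithms are natural, $\preceq$ is the positive semidefinite order, and $|x|_S^2=x^{\mathsf T}Sx$. The channel is
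$$
Y_0=X_0+Z_0,\qquad Y_j=X_j+A_jX_0+Z_j,\quad j\in[1:K].
$$
The noises are standard Gaussian vectors, and the cross links are weak, $A_jA_j^{\mathsf T}\prec I$. For $j\in[0:K]$, sender $j$ has an independent uniform message for receiver $j$ and obeys
$$
\frac1n\sum_{i=1}^n \mathsf E\,X_{ji}X_{ji}^{\mathsf T}\preceq Q_j,\qquad Q_j\succ0 .
$$
The capacity region is defined as usual, with vanishing average error probability. Put
$$
C=I+Q_0,\qquad \Lambda_j=I+A_jQ_0A_j^{\mathsf T},\qquad \Omega_j=\Lambda_j+Q_j .
$$
Fix weights $\beta_j>0$. Gaussian codes at full covariance, with interference treated as noise, achieve the weighted sum rate
$$
R_0+\sum_{j}\beta_jR_j=\tfrac12\log\det C+\sum_j\frac{\beta_j}{2}\log\frac{\det\Omega_j}{\det\Lambda_j}. \tag{1}
$$
We say that *treating interference as noise is optimal* if (1) is the maximum of $R_0+\sum_j\beta_jR_j$ over the capacity region. The choice $\beta_j=1$ gives the sum capacity.

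### A. Single antennas

Let $A_j=a_j\in(0,1)$, $Q_0=P$ and $Q_j=P_j$. Define
$$
\rho_j=\frac{a_j^2(1+P)}{1+a_j^2P},\qquad z_j=\frac{P_j}{1+a_j^2P+P_j},\qquad \rho_j'=\rho_j+(1-\rho_j)z_j .
$$

**Theorem 1.** Treating interference as noise is optimal if
$$
\sum_j\beta_j\,\rho_j\rho_j'\le 1. \tag{2}
$$
It is not optimal if $\sum_j\beta_j\rho_j^2>1$ or $\sum_j\beta_j\rho_jz_j>1$. In particular, it is not optimal if the left side of (2) exceeds $2$.

*Remark 1.* The condition of [3] is $\sum_j\rho_j\le1$. Since $\rho_j'<1$, condition (2) is strictly weaker at all powers, and the ratio $1/\rho'_j$ is unbounded. As $P_j\to0$ we have $\rho_j'\to\rho_j$, and as $P_j\to\infty$ we have $z_j,\rho_j'\to1$. Thus (2) is exact in both limits.

*Example 1.* Let $P=1$, $a_j^2=0.1$, $P_j=0.1$ and $\beta_j=1$. Then [3] gives the sum capacity for $K\le5$, and Theorem 1 gives it for $K\le22$. For $P_j=0.01$, Theorem 1 covers $K\le29$. For $K\ge31$, treating interference as noise is not optimal at any side-user power.

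*Remark 2.* For the Z-interference channel, let $\beta^\star$ be the largest weight for which the sum-capacity corner maximizes $R_0+\beta R_1$. Theorem 1 gives
$$
\frac1{\rho_1\rho_1'}\le\beta^\star\le\frac{1}{\rho_1\max(\rho_1,z_1)},\qquad\text{hence}\qquad
\lim_{P_1\to0}\beta^\star=\Big(\frac{1+a_1^2P}{a_1^2(1+P)}\Big)^2 .
$$

### B. Multiple antennas

Let $N_j=I-A_jA_j^{\mathsf T}$. For $S\succ0$ define
$$
\Phi_j(S)=A_j^{\mathsf T}\big(A_jS^{-1}A_j^{\mathsf T}+N_j\big)^{-1}A_j,\qquad \Delta(S)=S-\sum_j\beta_j\Phi_j(S). \tag{3}
$$
Put $S_*=C^{-1}$, so that $\Phi_j(S_*)=A_j^{\mathsf T}\Lambda_j^{-1}A_j$. The gradient of (1) with respect to $Q_0$ is $\Gamma/2$, where
$$
\Gamma=\Delta(S_*)+\sum_j\beta_jA_j^{\mathsf T}\Omega_j^{-1}A_j .
$$

**Theorem 2.** Treating interference as noise is optimal if some matrix $S$ satisfies
$$
0\prec S\prec S_*,\qquad S\preceq\Gamma,\qquad \Delta(S)\preceq\Delta(S_*). \tag{4}
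$$

The matrix analogue of $\rho_j$ is $G_j=C^{1/2}A_j^{\mathsf T}\Lambda_j^{-1}A_jC^{1/2}$. The map
$$
\mathcal L(F)=\sum_j\beta_jG_jFG_j
$$
on symmetric matrices is self-adjoint and positive semidefinite for the trace inner product. Let $r$ be its largest eigenvalue. Neither $G_j$ nor $r$ depends on $Q_1,\dots,Q_K$.

**Theorem 3.** Fix $Q_0$, the cross links and the weights.

(a) If $r<1$, treating interference as noise is optimal for all sufficiently small $Q_1,\dots,Q_K$.

(b) If $r>1$, it is optimal for no $Q_1,\dots,Q_K$.

(c) It is optimal for all $Q_1,\dots,Q_K$ if and only if $\sum_j\beta_jG_j\preceq I$.

Sufficiency in (c) is the matrix form of the condition in [3]. It is included to show the contrast with (a).

### C. An extremal inequality

In this subsection and in Section III, the matrices $A_j$ and $N_j\succ0$ are arbitrary, $S_*\succ 0$ is arbitrary, and $\Phi_j,\Delta$ are given by (3). Let $X$ be a random vector with finite second moments, and let
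$$
T_j=A_jX+\tilde Z_j,\qquad \tilde Z_j\sim\mathcal N(0,N_j).
$$
A *description* of $X$ is a random vector $U$ jointly distributed with $X$. The noises $\tilde Z_j$ are independent of $(X,U)$. Write $\Sigma(U)=\mathsf E\,\mathrm{Cov}(X|U)$, and define
$$
\begin{aligned}
g(S)&=\tfrac12\log\det(2\pi eS^{-1})-\sum_j\tfrac{\beta_j}2\log\det\big(2\pi e(A_jS^{-1}A_j^{\mathsf T}+N_j)\big),\\
\gamma(S)&=g(S)-\tfrac12\operatorname{tr}\Delta(S)S^{-1}.
\end{aligned}
$$

**Theorem 4.** Suppose that $0\prec S\prec S_*$ and $\Delta(S)\preceq\Delta(S_*)$.

(a) If $h(X)$ is finite, then for every $\eta>0$ there is a description $U$ such that
$$
I(X;U)\le\tfrac12\operatorname{tr}S\big(\mathrm{Cov}(X)-\Sigma(U)\big), \tag{5}
$$
$$
h(X|U)-\sum_j\beta_jh(T_j|U)-\tfrac12\operatorname{tr}\Delta(S_*)\Sigma(U)\le\gamma(S_*)+\eta. \tag{6}
$$

(b) Suppose that $\mathsf E\,e^{v^{\mathsf T}X}\le e^{v^{\mathsf T}S^{-1}v/2}$ for all $v$. Let $X^*\sim\mathcal N(0,S_*^{-1})$ have outputs $T_j^*$. Then
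$$
\sum_j\beta_jD(P_{T_j}\|P_{T_j^*})\le D(P_X\|P_{X^*}).
$$

*Remark 3.* Without a tail assumption, the inequality in (b) is an entropic Brascamp–Lieb inequality and requires $\Delta(S_*)\succeq0$. Inequalities of that type underlie [3] and the vector Gaussian converse in [1], which uses [13]. Theorem 4 allows $\Delta(S_*)$ to be negative.

**Corollary 1.** Let $\varphi$ be the standard Gaussian law. Let $X\sim\mu$ satisfy $\mathsf E\,e^{v^{\mathsf T}X}\le e^{\lambda|v|^2/2}$ for all $v$, where $\lambda\ge1$. Let $\mu_\rho$ be the law of $\sqrt\rho\,X+\sqrt{1-\rho}\,Z$, with $Z\sim\varphi$ independent of $X$ and $0<\rho<1$. Then, in every dimension,
$$
D(\mu_\rho\|\varphi)\le\frac{\rho^2}{\rho+(1-\rho)/\lambda}\,D(\mu\|\varphi),\qquad
J(\mu\|\varphi)\ge2\Big(1+\frac1\lambda\Big)D(\mu\|\varphi),
$$
where $J$ is relative Fisher information. For $\lambda=1$ the constants $\rho^2$ and $4$ are optimal.

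The unrestricted constants are $\rho$ and $2$. Fathi, Indrei and Ledoux [14] obtained improved constants under a Poincaré inequality. Here only a bound on the moment generating function is assumed.

## III. Proofs for the extremal inequality

### A. Stable descriptions

Completing the square gives, for every vector $t$,
$$
\min\big\{|x|_S^2+|z|_{N_j^{-1}}^2:\ A_jx+z=t\big\}=t^{\mathsf T}\big(A_jS^{-1}A_j^{\mathsf T}+N_j\big)^{-1}t. \tag{7}
$$
Take $t=A_jv$. Then $v^{\mathsf T}\Phi_j(S)v$ is a minimum of affine functions of $S$, so it is concave in $S$. Hence $v^{\mathsf T}\Delta(S)v$ is convex in $S$. The choice $x=0$ shows that $0\preceq\Phi_j(S)\preceq A_j^{\mathsf T}N_j^{-1}A_j$.

A *refinement* of a description $U$ is a description of the form $(U,W)$. With $\delta=\mathsf E[X|U,W]-\mathsf E[X|U]$, we have
$$
\Sigma(U)-\Sigma(U,W)=\mathsf E\,\delta\delta^{\mathsf T}\succeq0 .
$$
Call $U$ *$(S,\varepsilon)$-stable* if every refinement satisfies
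$$
I(X;W|U)\ge\tfrac12\mathsf E|\delta|_S^2-\varepsilon. \tag{8}
$$

**Lemma 1.** For every description $U$, every $S\succ0$ and every $\varepsilon>0$, there is an $(S,\varepsilon)$-stable refinement $(U,W)$ with
$$
I(X;W|U)\le\tfrac12\operatorname{tr}S\big(\Sigma(U)-\Sigma(U,W)\big).
$$

*Proof.* The cost $c(W)=I(X;W|U)+\frac12\operatorname{tr}S\,\Sigma(U,W)$ is nonnegative, and it is finite for constant $W$. Choose $W$ whose cost is within $\varepsilon$ of the infimum and at most the cost of a constant. The second property is the displayed inequality. The first gives $c(W,W')\ge c(W)-\varepsilon$ for every $W'$. By the chain rule, this is stability of $(U,W)$. ∎

The next lemma passes stability through a Gaussian channel.

**Lemma 2.** If $U$ is $(S,\varepsilon)$-stable, then every refinement satisfies
$$
I(T_j;W|U)\ge\tfrac12\operatorname{tr}\Phi_j(S)\big(\Sigma(U)-\Sigma(U,W)\big)-\varepsilon .
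$$

*Proof.* We drop the index $j$. Generate $W'$ from $(T,U)$ according to $P_{W|T,U}$, conditionally independently of $(X,\tilde Z)$. Then $(T,U,W')$ has the same law as $(T,U,W)$. Put
$$
\delta'=\mathsf E[X|U,W']-\mathsf E[X|U],\qquad \zeta=\mathsf E[\tilde Z|U,W'].
$$
The vector $A\delta'+\zeta=\mathsf E[T|U,W']-\mathsf E[T|U]$ has the same law as $\mathsf E[T|U,W]-\mathsf E[T|U]=A\delta$. Therefore
$$
\begin{aligned}
I(T;W|U)&=I(X,\tilde Z;W'|U)\\
&=I(X;W'|U)+I(\tilde Z;W'|X,U)\\
&\overset{(a)}\ge\tfrac12\mathsf E|\delta'|_S^2-\varepsilon+\tfrac12\mathsf E|\zeta|_{N^{-1}}^2\\
&\overset{(b)}\ge\tfrac12\mathsf E\,\delta^{\mathsf T}\Phi(S)\delta-\varepsilon .
\end{aligned}
$$
In (a), the first term is bounded by (8), which depends only on the joint law of $(X,U,W')$. For the second term, $\tilde Z$ is independent of $(X,U)$, and a law with mean $m$ has relative entropy at least $\frac12|m|^2_{N^{-1}}$ from $\mathcal N(0,N)$. Jensen's inequality then removes the conditioning on $X$. Step (b) is (7) with $t=A\delta'+\zeta$. ∎

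**Lemma 3.** If $U$ is $(S,\varepsilon)$-stable, then $\Sigma(U)\preceq\kappa S^{-1}$, where $\kappa\ge1$ solves $\kappa-1-\log\kappa=2\varepsilon$.

This is proved in the Appendix. Note that $\kappa\to1$ as $\varepsilon\to0$.

### B. Proof of Theorem 4

Let $E=S_*-S\succ0$ and $S(t)=S+tE$ for $t\ge0$. Write $\Delta_*=\Delta(S_*)$. For each $v$, the function $t\mapsto v^{\mathsf T}\Delta(S(t))v$ is convex, and its value at $0$ is at most its value at $1$. Consequently,
$$
\Delta(S(t))\preceq\Delta_*\ \text{ on }[0,1],\qquad \Delta(S(t))\text{ is nondecreasing on }[1,\infty). \tag{9}
$$
Since the $\Phi_j$ are bounded, $\Delta(S(\tau))\succ0$ for all large $\tau$. Fix such an integer $\tau\ge2$, an integer $M\ge1$ and $\varepsilon>0$. Put $\ell=M\tau$, $S_k=S(k/M)$ and $\Delta_k=\Delta(S_k)$.

*Construction of the descriptions.* Apply Lemma 1 to the constant description at level $S$, and call the result $U_0$. It satisfies (5). For $k\in[1:\ell]$, apply Lemma 1 to $U_{k-1}$ at level $S_k$, and call the result $U_k$. Each $U_k$ is $(S_k,\varepsilon)$-stable and has $I(X;U_k)<\infty$. The matrices $\Sigma_k=\Sigma(U_k)$ are nonincreasing. Define the finite quantities
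$$
H_k=h(X|U_k)-\sum_j\beta_jh(T_j|U_k).
$$

*Analysis of one step.* Lemmas 1 and 2 give
$$
\begin{aligned}
h(X|U_{k-1})-h(X|U_k)&\le\tfrac12\operatorname{tr}S_k(\Sigma_{k-1}-\Sigma_k),\\
h(T_j|U_{k-1})-h(T_j|U_k)&\ge\tfrac12\operatorname{tr}\Phi_j(S_{k-1})(\Sigma_{k-1}-\Sigma_k)-\varepsilon .
\end{aligned}
$$
We use $S_k=S_{k-1}+E/M$ and sum over $k$ to obtain
$$
H_0\le H_\ell+\tfrac12\sum_{k=1}^{\ell}\operatorname{tr}\Delta_{k-1}(\Sigma_{k-1}-\Sigma_k)+\frac{\operatorname{tr}E\,\mathrm{Cov}(X)}{2M}+\ell\varepsilon\sum_j\beta_j. \tag{10}
$$

*Summation by parts.* Let $D_k=\Delta_*$ for $k\le M$, and $D_k=\Delta_k$ for $k\ge M$. By (9), $\Delta_k\preceq D_k$ and $D_{k-1}\preceq D_k$. Hence
$$
\begin{aligned}
\sum_{k=1}^{\ell}\operatorname{tr}\Delta_{k-1}(\Sigma_{k-1}-\Sigma_k)
&\le\sum_{k=1}^{\ell}\operatorname{tr}D_{k-1}(\Sigma_{k-1}-\Sigma_k)\\
&=\operatorname{tr}\Delta_*\Sigma_0+\sum_{k=M+1}^{\ell}\operatorname{tr}(\Delta_k-\Delta_{k-1})\Sigma_k-\operatorname{tr}\Delta_\ell\Sigma_\ell\\
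&\le\operatorname{tr}\Delta_*\Sigma_0+\kappa\sum_{k=M+1}^{\ell}\operatorname{tr}(\Delta_k-\Delta_{k-1})S_k^{-1}-\operatorname{tr}\Delta_\ell\Sigma_\ell ,
\end{aligned} \tag{11}
$$
where the last step is Lemma 3.

*The last description.* Comparison with a Gaussian density of precision $\Delta_\ell$ gives
$$
h(X|U_\ell)-\tfrac12\operatorname{tr}\Delta_\ell\Sigma_\ell\le\tfrac12\log\det(2\pi\Delta_\ell^{-1}).
$$
Also, $h(T_j|U_\ell)\ge h(\tilde Z_j)$. Thus
$$
H_\ell-\tfrac12\operatorname{tr}\Delta_\ell\Sigma_\ell\le b(\tau):=\tfrac12\log\det\big(2\pi\Delta(S(\tau))^{-1}\big)-\sum_j\tfrac{\beta_j}2\log\det(2\pi eN_j). \tag{12}
$$

*Conclusion of the proof.* Differentiation along $S(t)$ gives
$$
\tfrac{d}{dt}g(S(t))=-\tfrac12\operatorname{tr}\Delta(S(t))\,S(t)^{-1}ES(t)^{-1},
$$
and therefore
$$
\tfrac{d}{dt}\gamma(S(t))=-\tfrac12\operatorname{tr}\Big(\tfrac{d}{dt}\Delta(S(t))\Big)S(t)^{-1}.
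$$
So, as $M\to\infty$ with $\tau$ fixed, the sum in the last line of (11) converges to $2\gamma(S_*)-2\gamma(S(\tau))$.

As $\tau\to\infty$, we have $S(\tau)^{-1}\to0$ and $\Delta(S(\tau))S(\tau)^{-1}\to I$. Hence $b(\tau)-\gamma(S(\tau))\to0$.

Now choose $\tau$ large, then $M$ large, and then $\varepsilon$ small. Inequalities (10)–(12) yield
$$
H_0-\tfrac12\operatorname{tr}\Delta_*\Sigma_0\le\gamma(S_*)+\eta .
$$
This proves (a), with $U=U_0$.

For (b), we may assume that $h(X)$ is finite, since otherwise the right side is infinite. The assumption on $X$ implies $\mathsf EX=0$. By the Donsker–Varadhan formula, every law $P'$ with mean $m$ satisfies
$$
D(P'\|P_X)\ge\sup_v\big(v^{\mathsf T}m-\tfrac12v^{\mathsf T}S^{-1}v\big)=\tfrac12|m|_S^2 .
$$
The constant description is therefore $(S,0)$-stable, and we can take it as $U_0$ above. Then (6) holds for constant $U$ and every $\eta>0$. Expanding the Gaussian densities gives
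$$
\begin{aligned}
&D(P_X\|P_{X^*})-\sum_j\beta_jD(P_{T_j}\|P_{T_j^*})\\
&\qquad=\gamma(S_*)-\Big[h(X)-\sum_j\beta_jh(T_j)-\tfrac12\operatorname{tr}\Delta_*\mathrm{Cov}(X)\Big]\ge0 . \qquad∎
\end{aligned}
$$

### C. Proof of Corollary 1

Let $\lambda>1$. Take $K=1$, $A_1=\sqrt\rho\,I$, $N_1=(1-\rho)I$, $S_*=I$ and $S=I/\lambda$. Then
$$
\Delta(S_*)-\Delta(S)=\Big(1-\frac1\lambda\Big)\Big(1-\frac{\beta_1\rho^2}{\rho+(1-\rho)/\lambda}\Big)I .
$$
Choose $\beta_1$ so that this vanishes. Theorem 4(b) gives the first inequality, and letting $\lambda\downarrow1$ covers $\lambda=1$.

For the second inequality, assume $J(\mu\|\varphi)<\infty$, so that $D(\mu\|\varphi)<\infty$. By de Bruijn's identity and the monotonicity of Fisher information along the Ornstein–Uhlenbeck flow,
$$
D(\mu\|\varphi)-D(\mu_{e^{-2t}}\|\varphi)\le t\,J(\mu\|\varphi).
$$
Insert the first inequality, divide by $t$, and let $t\to0$. The laws $\mathcal N(0,1-\epsilon)$ with $\epsilon\to0$ show optimality for $\lambda=1$. ∎

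## IV. Proofs for the interference channel

### A. Proof of Theorem 2

The capacity region depends only on the marginal channels to the receivers. We may therefore replace $Z_j$ by $A_jZ_0+\tilde Z_j$, where $\tilde Z_j\sim\mathcal N(0,N_j)$ is independent of $Z_0$.

Consider a code of length $n$. Let $X=Y_0^n$ and $V_j=X_j^n$, and read every matrix $B$ below as $I_n\otimes B$. Condition (4) is unaffected. We have $Y_j^n=V_j+T_j$, with $T_j=A_jX+\tilde Z_j$ and $V_j$ independent of $(X,\tilde Z_j)$.

Take $U$ from Theorem 4(a), generated from $X$ alone, and write $\Sigma=\Sigma(U)$. By (5),
$$
h(X)\le h(X|U)+\tfrac12\operatorname{tr}S\big(\mathrm{Cov}(X)-\Sigma\big). \tag{13}
$$
For each side user,
$$
\begin{aligned}
I(V_j;Y_j^n)&\overset{(a)}\le I(V_j;Y_j^n|U)\\
&=h(Y_j^n|U)-h(T_j|U)\\
&\overset{(b)}\le\tfrac12\log\det(2\pi e\,\Omega_j)+\tfrac12\operatorname{tr}A_j^{\mathsf T}\Omega_j^{-1}A_j(\Sigma-C)-h(T_j|U).
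\end{aligned} \tag{14}
$$
Step (a) holds because $V_j$ is independent of $U$. For (b), compare the conditional law of $Y_j^n$ with the Gaussian density of the same mean and covariance $\Omega_j=A_jCA_j^{\mathsf T}+N_j+Q_j$. Then use
$$
\mathsf E\,\mathrm{Cov}(Y_j^n|U)=A_j\Sigma A_j^{\mathsf T}+N_j+\mathrm{Cov}(V_j)
$$
and the covariance constraint, which gives $\operatorname{tr}\Omega_j^{-1}\mathrm{Cov}(V_j)\le\operatorname{tr}\Omega_j^{-1}Q_j$.

Add (13) to the weighted sum of (14), and apply (6). By the definitions of $\gamma$ and $\Gamma$,
$$
\begin{aligned}
h(X)+\sum_j\beta_jI(V_j;Y_j^n)\le{}& g(S_*)+\sum_j\tfrac{\beta_j}2\log\det(2\pi e\,\Omega_j)+\eta\\
&+\tfrac12\operatorname{tr}\Gamma(\Sigma-C)+\tfrac12\operatorname{tr}S\big(\mathrm{Cov}(X)-\Sigma\big).
\end{aligned}
$$
Since $S\preceq\Gamma$ and $\Sigma\preceq\mathrm{Cov}(X)$, the second line is at most $\frac12\operatorname{tr}\Gamma(\mathrm{Cov}(X)-C)$. This is nonpositive, because $\Gamma\succ0$ and sender $0$ obeys its covariance constraint.

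Subtract $h(Z_0^n)$ and let $\eta\to0$. We conclude that $I(X_0^n;Y_0^n)+\sum_j\beta_jI(X_j^n;Y_j^n)$ is at most $n$ times the right side of (1). Fano's inequality completes the proof. ∎

### B. Proof of Theorem 3

*Part (a).* Since $r<1$, the series $F=\sum_{k\ge0}\mathcal L^k(I)$ converges. Its terms are positive semidefinite, so $F\succeq I$, and $F-\mathcal L(F)=I$. Let $S=S_*-\epsilon C^{-1/2}FC^{-1/2}$.

The derivative of $\Phi_j$ at $S_*$ in a direction $B$ is $\Phi_j(S_*)\,CBC\,\Phi_j(S_*)$. Hence
$$
\Delta(S_*)-\Delta(S)=\epsilon\,C^{-1/2}\big(F-\mathcal L(F)\big)C^{-1/2}+O(\epsilon^2)=\epsilon C^{-1}+O(\epsilon^2).
$$
Fix $\epsilon>0$ so small that this matrix and $S$ are positive definite. As $Q_1,\dots,Q_K\to0$, we have $\Gamma\to S_*\succ S$. Thus (4) holds for all sufficiently small $Q_j$.

*Part (b).* Let $F$ be an eigenvector of $\mathcal L$ for the eigenvalue $r$, and let $B=C^{1/2}FC^{1/2}$. Time-share equally between Gaussian codes with the covariances
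$$
Q_0\pm\epsilon B,\qquad Q_j\mp\epsilon A_jBA_j^{\mathsf T},
$$
treating interference as noise in both halves. For small $\epsilon$ these matrices are positive definite, and the average constraints hold. Each $\Omega_j$ is unchanged. A second-order expansion of $\log\det$ shows that the weighted sum rate exceeds (1) by
$$
\frac{\epsilon^2}4\big(\operatorname{tr}F\mathcal L(F)-\operatorname{tr}F^2\big)+O(\epsilon^4)=\frac{\epsilon^2}4(r-1)\operatorname{tr}F^2+O(\epsilon^4)>0 .
$$

*Part (c).* We have $\Delta(S_*)=C^{-1/2}\big(I-\sum_j\beta_jG_j\big)C^{-1/2}$. If this is positive definite, take $S=\epsilon S_*$ with $\epsilon$ small. Then
$$
\Delta(S)\preceq S\preceq\Delta(S_*)\preceq\Gamma,
$$
so (4) holds. The semidefinite case follows by multiplying all weights by a factor that increases to $1$.

Conversely, suppose that $v^{\mathsf T}\Delta(S_*)v<0$ for some $v$. For $Q_j=qI$ with $q$ large, also $v^{\mathsf T}\Gamma v<0$. Replacing $Q_0$ by $Q_0-\epsilon vv^{\mathsf T}$ then increases (1). ∎

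### C. Proof of Theorem 1

First consider users $0$ and $j$ alone, with weight $\beta$ on $R_j$. Take $S=1/(C+P_j/a_j^2)$, which lies in $(0,S_*)$. Then $\Phi_j(S)=a_j^2/\Omega_j$, and
$$
\Delta(S_*)-\Delta(S)=\Gamma-S=\frac{P_j}{C(a_j^2C+P_j)}\,\big(1-\beta\rho_j\rho_j'\big).
$$
Here we used $\rho_j'=(a_j^2C+P_j)/\Omega_j$. So (4) holds for $\beta=1/(\rho_j\rho_j')$.

Every code for the full channel is also a code for this two-user channel. Theorem 2 therefore shows that every achievable rate tuple satisfies
$$
\rho_j\rho_j'\Big(R_0-\tfrac12\log C\Big)+R_j\le\tfrac12\log\frac{\Omega_j}{\Lambda_j},\qquad j\in[1:K].
$$
Multiply these inequalities by $\beta_j$ and add them. Then add the single-user bound $R_0-\frac12\log C\le0$ with the coefficient $1-\sum_j\beta_j\rho_j\rho_j'$, which is nonnegative by (2). This proves optimality.

For the negative statements, note that $r=\sum_j\beta_j\rho_j^2$, so the first is Theorem 3(b). Next,
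$$
C\,\Gamma=1-\sum_j\beta_j\rho_jz_j .
$$
If this is negative, lowering $P$ increases (1). Finally, $\rho_j'\le\rho_j+z_j$, so one of the two cases occurs whenever the left side of (2) exceeds $2$. ∎

## Appendix: Proof of Lemma 3

Fix a vector $e$ with $e^{\mathsf T}S^{-1}e=1$. Let $c=\mathrm{Var}(e^{\mathsf T}X|U)$ and $\bar c=\mathsf E\,c=e^{\mathsf T}\Sigma(U)e$. We must show that $\bar c\le\kappa$, so assume $\bar c>1$.

Put $\theta=1-1/\bar c$, and refine $U$ by $W=e^{\mathsf T}X+\theta^{-1/2}Z$, where $Z$ is an independent standard Gaussian. The Gaussian capacity bound and Jensen's inequality give
$$
I(X;W|U)\le\tfrac12\mathsf E\log(1+\theta c)\le\tfrac12\log(1+\theta\bar c)=\tfrac12\log\bar c .
$$
On the other hand,
$$
\mathsf E|\delta|_S^2\overset{(a)}\ge\mathsf E(e^{\mathsf T}\delta)^2\overset{(b)}\ge\mathsf E\,\frac{\theta c^2}{1+\theta c}\overset{(c)}\ge\frac{\theta\bar c^2}{1+\theta\bar c}=\bar c-1 .
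$$
Here (a) is the Cauchy–Schwarz inequality. Step (b) holds because, given $U$, the conditional mean explains at least as much variance as the best linear estimate from $W$. Step (c) is convexity in $c$.

Stability now gives $\bar c-1-\log\bar c\le2\varepsilon$, and hence $\bar c\le\kappa$. ∎
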